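\documentclass[11pt]{article}
\usepackage[a4paper,margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Proj}{Proj}\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Aut}{Aut}
\title{\bfseries Canonical Threefolds of Minimum Volume:\\
Short Proofs outside Euler Characteristic Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Bie, Du and Yu showed that the canonical threefolds of volume $1/420$
form a rational family of dimension $33$ together with two rigid points.
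We give a short proof of their theorem, without computer calculation,
when $\chi(\OO)\ne2$. The case $\chi(\OO)=2$, which contains the two
rigid points, is not treated.
\end{abstract}
\noindent\textbf{2020 Mathematics Subject Classification.} 14J30, 14J10, 14D15.\\
\textbf{Keywords.} Canonical volume, two-forms, canonical ring, moduli.

\part{The equality locus}
\section{Introduction}

A complex threefold of general type has volume at least $1/420$
\cite{BDYvol}. Bie, Du and Yu \cite{BDY} have classified the canonical
models attaining this value: they are the hypersurfaces
$X_{46}\subset\PP(4,5,6,7,23)$ and two rigid threefolds with
$\chi(\OO)=2$, named Vega and Altair. We simplify part of this
classification.

\textbf{This paper falls short of the full theorem of \cite{BDY}.}
We do not reprove that Vega and Altair exist, that they are rigid, or
that they are the only models with $\chi(\OO)=2$. Those assertions take
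up most of \cite{BDY}. We prove all the other assertions of
\cite[Theorems~1.1 and~1.2]{BDY}, assuming no result of \cite{BDY} or of
its companion papers.

By a canonical model we mean a normal projective threefold $Z$ over
$\CC$ whose singularities are canonical and for which $K_Z$ is ample.
Its canonical ring is $R=\bigoplus R_m$, and $P_m=\dim R_m$. Hodge
numbers are those of a resolution.

\begin{theorem}[Equality models]\label{thm:models}
If $Z$ is a canonical model with $K_Z^3=1/420$, then $p_g=q=0$ and one of
the following holds.
\begin{itemize}
\item[\textup{(i)}] $\chi(\OO_Z)=1$ and
$R=\CC[x,y,z,t,w]/(w^2-f_{46}(x,y,z,t))$, with weights $4,5,6,7,23$.
\item[\textup{(ii)}] $\chi(\OO_Z)=2$ and $h^{2,0}=1$.
\end{itemize}
Any normal hypersurface of degree $46$ in $\PP(4,5,6,7,23)$ with
canonical singularities is a canonical model of volume $1/420$ and of
type \textup{(i)}.
\end{theorem}

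\subsection*{The two-form bound}
In \cite{BDY} the value $\chi=3$ is excluded by generating and testing
$283$ baskets by computer. We replace this by an inequality whose proof
uses no baskets.

\begin{theorem}[Two forms]\label{thm:forms}
A canonical model with $h^{2,0}\ge2$ has $K_Z^3>1/384$.
\end{theorem}

This also reproves the case $\chi=3$ of the lower bound in
\cite{BDYvol}, where the enumeration starts from $2954$ baskets.

\subsection*{The moduli space}
Write $\mathcal M_{1/420}$ for the coarse moduli space of canonical
models of volume $1/420$ \cite{Kol}.

\begin{theorem}[The hypersurface component]\label{thm:moduli}
The space $\mathcal M_{1/420}$ is the disjoint union of two open and
closed parts: the locus $\mathcal M_{46}$ of type \textup{(i)} and the
locus $\chi=2$. The first is irreducible and rational of dimension $33$,
with finite quotient singularities. For each of its members, the ordinary
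miniversal deformation has a smooth $33$-dimensional base, and every
deformation is obtained by varying $f_{46}$.
\end{theorem}

\subsection*{Relation to earlier work}
Chen and Jiang \cite[Proposition~2.8]{CJ} proved $K_Z^3\ge1/224$ if
$h^{2,0}\ge3$, or if two independent two-forms are pointwise proportional.
Several tools below come from \cite{BDYvol} and are reproved here in
the form we need. These are the Hermitian pairing and the foliation
argument of Section~\ref{sec:forms}, Lemma~\ref{lem:adj}, the term $1/3$
in Lemma~\ref{lem:null}, Proposition~\ref{prop:small}(a), the polar square
of Lemma~\ref{lem:polar}, and the idea that divisors without two-forms
contribute nothing to a trace. Lemma~\ref{lem:polar} is also a case of
Yu's polar inequality; see \cite[Proposition~2.1]{BDYpg}.

The enumeration is replaced by Proposition~\ref{prop:small}(b) and by a
net of curves constructed in Section~\ref{sec:contact}. The former is a
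crude but elementary combination of two known phenomena: Liu's bound
$1/143$ for log surfaces with $p_g>0$ \cite{Liu}, and the bound $1/330$ for
Weil polarizations on K3 surfaces in Brown's database \cite{Br}. Neither
result is used.

For $\chi=1$ we keep the plan of \cite{BDY}, which is to show that four
sections are independent and then compare multiplicities; see also
\cite{CHJ}. That paper bounds the degree of a fibre by means of the log
leaves of Araujo and Druel \cite{AD}. We improve the numerator of this
bound from $2$ to $3$ (Lemma~\ref{lem:leaf}). This makes unnecessary the
check of $6720$ local characters, the study of torsion classes, and the
separate treatment of relations in degrees $11$ to $16$. The coefficient
count in Section~\ref{sec:moduli} is that of \cite{BDY}, and the passage
to a punctured threefold follows Schlessinger \cite{Sch}.

\part{Common tools and the two-form bound}
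\section{Surfaces of small canonical degree}

\subsection{Models and published inputs}
Let $Y\to Z$ be a crepant $\QQ$-factorial terminal model and $W\to Y$ a
resolution, which we blow up further when necessary. We write $K$ for
$K_Z$ and its pullbacks, and $V=K^3$. The \emph{degree} of a Weil divisor
$D$ on $Z$ is
\[
 \deg D=K^2D/V.
\]
The invariants $p_g$ and $\kappa$ of a prime divisor are those of a smooth
model. Recall that $R$ is a normal domain, that the sheaves $\OO(mK)$ on
$Y$ and $Z$ are Cohen--Macaulay, and that outside finite sets $Y$ is
smooth and $Z$ is Gorenstein \cite{KM}. Apart from vanishing theorems and
standard surface theory, we use the following results.
\begin{itemize}
\item[(A)] If $\chi\le1$ and $V=1/420$, the basket of $Y$ is
$3(1,2)+(1,4)+(2,5)+(1,6)+(3,7)$. A general $X_{46}$ is terminal, with
$\chi=1$ and $V=1/420$ \cite[Theorem~1.2(2), Example~1.3]{CC}.
\item[(B)] The numbers $P_m$, $m\ge2$, are determined by $\chi$, $V$ and
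the basket. In particular $P_2=V/2-3\chi+\sum b(r-b)/2r$
\cite[\S10]{YPG}.
\item[(C)] The tangent sheaf of $Z$ is slope semistable with respect to
$K$ \cite[Theorem~A]{Gu}. Thus a divisorial subsheaf of $\Omega_Z^{[1]}$
has degree at most $1/3$, and one of $\Omega_Z^{[2]}$ has degree at most
$2/3$.
\item[(D)] A prime divisor on $W$ exceptional over $Z$ is birationally
ruled \cite[Corollary~2.14]{C3f}.
\item[(E)] A class in $H^2(W,\CC)$ vanishes on a closed algebraic subset
if it vanishes on a resolution of each component of that subset
\cite[Proposition~8.2.7]{De}.
\item[(F)] An irregular minimal surface of general type has
$K^2\ge2p_g\ge2$ \cite{Deb}.
\item[(G)] Small deformations of canonical singularities are canonical
\cite{Ka}.
\end{itemize}

\subsection{Adjunction and null curves}\label{sec:null}
Fix a prime $T\subset Z$ of degree $c$ with $\kappa(T)\ge0$. Let $S$
resolve its strict transform $T_Y\subset Y$, and let $\mu:S\to S_0$ be the
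contraction to the minimal model. Put $K_0=K_{S_0}$, and let $E_i$ be the
total transforms of the exceptional curves of $\mu$. The class $L=K|_S$
is nef and big. Write
\[
 L=\mu^*L_0-\sum a_iE_i,\qquad d=L^2=cV,\qquad
 u=LK_S=L_0K_0+\sum a_i .
\]
Then $a_i\ge0$, and $L_0$ is nef with $L_0^2=d+\sum a_i^2$.

Let $\Sigma$ be the finite set of curves on $S_0$ whose strict transforms
have $L$-degree zero. If $\Gamma\in\Sigma$ has multiplicities $m_i$ at the
successive centres of $\mu$, then
\begin{equation}\label{eq:null}
 L_0\Gamma=\sum a_im_i .
\end{equation}
Since $K_Y$ is Cartier outside a finite set, $L_0$ is an integral class
plus a rational combination of curves in $\Sigma$. Hence, for an integral
nef class $N$ on $S_0$,
\begin{equation}\label{eq:meet}
 0<L_0N<1\quad\Longrightarrow\quad
 N\Gamma\ge1\text{ for some }\Gamma\in\Sigma .
\end{equation}

\begin{lemma}[Adjunction]\label{lem:adj}
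We have $u\le c(1+c)V$ and $K_0^2\le u^2/d\le c(1+c)^2V$.
\end{lemma}
\begin{proof}
A general $H\in|mK_Y|$, with $m$ large and divisible, is a smooth surface
missing the singular points of $Y$. The curve $H\cap T_Y$ is normalized by
a smooth member of $|mL|$. Comparing genera gives
$(K_S+mL)\,mL\le(K+H+T_Y)T_YH$, that is, $u\le cV+KT_Y^2$. The Hodge index
theorem on $H$ gives $KT_Y^2\le c^2V$. On $S$ it gives
$dK_0^2\le(L_0K_0)^2\le u^2$.
\end{proof}

\begin{lemma}[The cost of a null curve]\label{lem:null}
Let $\Gamma\in\Sigma$. If $K_0\Gamma\ge1$, then $u^2/d\ge K_0^2+1/3$.
If $K_0=0$ and $\Gamma^2>0$, then $u^2/d\ge2/9$.
\end{lemma}
\begin{proof}
Put $s=K_0\Gamma$, $n_i=\max(m_i-3,0)$ and
$N=\mu^*(K_0+\Gamma/3)-\frac13\sum n_iE_i$. By \eqref{eq:null},
$LN=L_0K_0+\sum a_i\min(m_i/3,1)$ lies in $[0,u]$. The Hodge index theorem
gives
\[
 u^2/d\ \ge\ N^2=K_0^2+\tfrac23s+\tfrac19J,\qquad
 J=\Gamma^2-\sum n_i^2 .
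\]
By the genus formula, $\Gamma^2\ge-2-s+\sum m_i(m_i-1)$. Thus
$J\ge-2-s$, which proves the first claim. In the second case
$J=\Gamma^2\ge2$ if all $n_i$ vanish. If some $m_i\ge4$, then
$J\ge-2+m_i(m_i-1)-(m_i-3)^2\ge9$.
\end{proof}

\begin{corollary}[Moving surfaces]\label{cor:pencil}
If $V\le1/384$, a prime of general type has degree greater than $22/3$.
This applies to each moving component of a general member of a pencil.
\end{corollary}
\begin{proof}
Suppose $c\le22/3$. Then $0<L_0K_0\le u<1$. By \eqref{eq:meet} and the
two lemmas,
\[
 \tfrac43\le u^2/d\le\tfrac{22}{3}\cdot\tfrac{625}{9}\cdot\tfrac1{384}
 =\tfrac{13750}{10368}<\tfrac43 .
\]
The last assertion holds because $W$ is of general type.
\end{proof}

\subsection{Small surfaces with a two-form}

\begin{lemma}[A K3 square bound]\label{lem:k3}
Let $\Sigma$ be an ADE configuration of $(-2)$-curves, possibly empty, on a
projective K3 or abelian surface. Let $H$ be the orthogonal projection of
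an integral divisor class to $\Sigma^\perp$. If $H^2>0$, then
$H^2\ge1/360$.
\end{lemma}
\begin{proof}
The configuration has rank at most $19$. Modulo $\ZZ$, the number $H^2$
is a sum of norms of weights, one for each connected component. The
denominator of such a norm divides the exponent of the discriminant group
of the component. For $A_{q-1}$ the norm is congruent to $-k^2/q$ for an
integer $k$.

Factor the denominator of $H^2$ into coprime prime powers,
$n=q_1\cdots q_r$. Assign each $q_i$ to a component whose exponent it
divides. The rank of a component is at least the sum of the numbers
$q_i-1$ assigned to it, with equality only for an $A_{q-1}$ carrying $q$
alone. Hence $\sum(q_i-1)\le19$.

Suppose $H^2<1/360$. If $r\le3$, the last inequality gives
$n\le5\cdot8\cdot9=360$, and it forbids $r\ge5$. So $r=4$, the number $n$
is one of those below, and $H^2=1/n$. For each $n$ we select a factor $q$.
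\[
\begin{array}{c|cccccc}
 n&390&462&630&660&840&420\\\hline
 q&3&3&9&3&7&7\\
 n/q&130&154&70&220&120&60
\end{array}
\]
Let $p$ be the prime dividing $q$. We claim that exactly one component has
discriminant divisible by $p$, and that it is $A_{q-1}$. In the first five
columns $\sum(q_i-1)=19$, so the configuration is $\sum A_{q_i-1}$. In the
last, such a component is $A_6$ or $A_{13}$. It carries none of the
factors $3,4,5$, which require rank nine, and the claim follows.

Thus $1/n+k^2/q$ is $p$-integral for some $k$, and $-n/q$ is a square
modulo $p$. But in every column $n/q$ is a nonzero square modulo $p$,
while $-1$ is not a square.
\end{proof}

\begin{proposition}\label{prop:small}
Assume $V\le1/384$, and let $T\subset Z$ be a prime of degree $c$.
\begin{itemize}
\item[\textup{(a)}] If $c\le4/3$, then $p_g(T)\le1$.
\item[\textup{(b)}] If $c\le2/3$, then $p_g(T)=0$.
\end{itemize}
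\end{proposition}
\begin{proof}
Assume $p_g(T)>0$ and $c\le4/3$. Lemma~\ref{lem:adj} gives $u<1/2$ and
$u^2/d<2/9$, so $S_0$ is not of general type. Suppose it is properly
elliptic, with general fibre $F$. Since $p_g>0$, the canonical bundle
formula gives $K_0\equiv\lambda F$ with $\lambda\ge1/2$. Then
$0<L_0F\le2u<1$, and \eqref{eq:meet} contradicts Lemma~\ref{lem:null}.
Hence $S_0$ is K3 or abelian. This proves (a).

Now let $c\le2/3$. Then
\[
 d\le\tfrac1{576},\qquad u=\sum a_i\le\tfrac5{1728},\qquad
 u^2/d<\tfrac1{207}.
\]
Let $N\ne0$ be an effective $\QQ$-divisor supported on $\Sigma$, of
multiplicity at most $\rho$ at every point. From \eqref{eq:null} and the
Hodge index theorem we obtain
\begin{equation}\label{eq:test}
 L_0N\le\rho u,\qquad N^2<\rho^2/207 .
\end{equation}
By Lemma~\ref{lem:null}, each curve in $\Sigma$ has square $-2$ or $0$,
and so has multiplicity at most two everywhere. By \eqref{eq:test}, two
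$(-2)$-curves in $\Sigma$ have intersection number at most two.

\emph{Step 1: $\Sigma$ is negative definite.}
Otherwise it contains a curve of square zero or an extended Dynkin
diagram. Let $F$ be that curve, or the fundamental isotropic divisor of
that diagram. It is nef and orthogonal to its own components. Its
multiplicity at any point is at most $11$, the maximum being $5+6$ for
$\widetilde E_8$. Thus $0<L_0F\le11u<1$, and some $\Gamma\in\Sigma$ has
$F\Gamma\ge1$.

If $F\Gamma\ge2$, take $N=F+\Gamma$, so that $N^2\ge2$ and $\rho=13$
will do. If $F\Gamma=1$, then $\Gamma$ meets $F$ transversally at one
smooth point, lying on a component $C$ of multiplicity one. Take
$N=F+(2\Gamma+C)/3$ and $\rho=34/3$. Then
\[
 N^2=\tfrac43+\tfrac19(4\Gamma^2+4+C^2)\ge\tfrac23>\rho^2/207 .
\]
Both cases contradict \eqref{eq:test}.

\emph{Step 2: projection away from $\Sigma$.}
Now $\Sigma$ is an ADE configuration. Let $G$ be its Cartan matrix and
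$\varepsilon$ the vector $(L_0\Gamma)_{\Gamma\in\Sigma}$. The entries of
$\varepsilon$ are nonnegative, with sum at most $2u$ by \eqref{eq:test}.
In rank at most $19$ the entries of $G^{-1}$ are at most $30$, the maximum
occurring for $E_8$. The projection $H$ of $L_0$ to $\Sigma^\perp$
therefore satisfies
\[
 0<H^2=L_0^2+\varepsilon^{\mathsf t}G^{-1}\varepsilon
 \le d+u^2+120u^2\le\tfrac{8209}{2985984}<\tfrac1{360}.
\]
Since $H$ is also the projection of an integral class, this contradicts
Lemma~\ref{lem:k3}.
\end{proof}

\section{Threefolds with two holomorphic two-forms}\label{sec:forms}

We prove Theorem~\ref{thm:forms} by contradiction. Assume that
$V\le1/384$ and that $\alpha,\beta\in H^0(W,\Omega_W^2)$ are linearly
independent. Let $\mathcal H$ be their span.

\subsection{The pairing and the twisted one-form}
A divisor class $D$ on $W$ defines a Hermitian form on $\mathcal H$ by
\[
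 Q_D(\gamma)=\int_Wc_1(D)\wedge\gamma\wedge\bar\gamma .
\]
For a prime $T$ this is $\int_T\gamma\wedge\bar\gamma$, so $Q_T$ is positive
semidefinite of rank at most $p_g(T)$. It is zero for exceptional $T$, by
(D). Since $K_W$ is $\QQ$-linearly equivalent to an ample divisor plus an
effective one, $Q_{K_W}$ is positive definite.

For a local volume form $\nu$, define the vector field $\partial_\gamma$ by
$\iota_{\partial_\gamma}\nu=\gamma$. Then
\[
 \omega=(\iota_{\partial_\alpha}\beta)\otimes\nu
 \in H^0(W,\Omega^1_W\otimes K_W)
\]
is independent of $\nu$, and $\omega\wedge\gamma=0$ for every
$\gamma\in\mathcal H$.

We have $\omega\ne0$. Indeed, otherwise $\beta=\varphi\alpha$ for a
nonconstant rational function $\varphi$. Its polar divisor on $Z$ is
bounded by the zero divisor of $\alpha$, which has degree at most $2/3$ by
(C). This contradicts Corollary~\ref{cor:pencil}.

The product $a=\omega\wedge d\omega$ is a well-defined element of $R_3$.
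There are two cases.

\subsection{The integrable case}
Suppose $a=0$. Let $D$ be the zero divisor of $\omega$ on $W$. Dividing by
local equations of $D$ gives one-forms $\omega_i$ without divisorial
zeros, with $\omega_i=g_{ij}\omega_j$ for a cocycle $g_{ij}$ representing
$K_W-D$.

Away from its zeros we can locally write
$d\omega_i=\theta_i\wedge\omega_i$, where $\theta_i$ is unique modulo
$\omega_i$. For $\gamma\in\mathcal H$ the form $\theta_i\wedge\gamma$ is
therefore well defined, and it extends across the zeros by Hartogs'
theorem. Moreover
\[
 d\log g_{ij}\wedge\gamma=\theta_i\wedge\gamma-\theta_j\wedge\gamma .
\]
Thus $c_1(K_W-D)\wedge\gamma=0$ in $H^1(W,K_W)$, and $Q_D=Q_{K_W}$ has
rank two.

By (C), the image of $D$ on $Z$ has degree at most $4/3$. By
Proposition~\ref{prop:small}(a), each component contributes a form of rank
at most one. So two distinct nonexceptional components have $p_g>0$. One
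of them has degree at most $2/3$, contrary to
Proposition~\ref{prop:small}(b).

\subsection{The nonintegrable case}\label{sec:contact}
Suppose $a\ne0$. We first find a pencil, and then a net of curves on its
general member that is too large for that surface.

\begin{lemma}[The polar square]\label{lem:polar}
We have $P_8\ge2$.
\end{lemma}
\begin{proof}
On the smooth locus $Y^\circ$ of $Y$, write $a=f\nu^3$ and
$\partial=\partial_\gamma$, and consider
\[
 q_\gamma=\bigl(7(\partial f)^2-6f\,\partial^2f\bigr)\nu^8 .
\]
Replace $\nu$ by $g\nu$ and put $\ell=\partial g/g$. Then $f$,
$\partial f$ and $\partial^2f$ become
\[
 g^{-3}f,\qquad g^{-4}(\partial f-3\ell f),\qquad
 g^{-5}(\partial^2f-7\ell\,\partial f)+(\text{a multiple of }f).
\]
So $q_\gamma$ is a well-defined section of $\OO(8K)/a^2\OO(2K)$ on
$Y^\circ$. By depth and vanishing, $H^1(Y^\circ,2K)=H^1(Y,2K)=0$. We
obtain a quadratic map $\mathcal H\to R_8/a^2R_2$.

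Let $\gamma\ne0$. As $Q_{3K_W}(\gamma)>0$, the form $\gamma$ is nonzero on
some component $(\tau=0)$ of $\dv(a)$ on $Y$. This means that
$\partial\tau$ is generically a unit there. If $f$ has order $k$ along the
component, then $q_\gamma$ has order exactly $2k-2$, because
$7k^2-6k(k-1)\ne0$. So $q_\gamma\ne0$ modulo $a^2$. A quadratic map on
$\CC^2$ with no nontrivial zero has target of dimension at least two.
\end{proof}

Choose a pencil in $R_8$ and a general member $s$. By
Corollary~\ref{cor:pencil}, its moving part is a single prime of degree
greater than $22/3$, and its fixed part on $Z$ has degree less than $2/3$.
Choose $W$ so that the pencil is a morphism $W\to\PP^1$, and write
$\dv_W(s)=F+G$ with $F$ a smooth fibre. Every component of $G$ has $p_g=0$,
by Proposition~\ref{prop:small}(b) and (D).

Apply Section~\ref{sec:null} to $S=F$. As $c\le8$, Lemma~\ref{lem:adj}
gives
\begin{equation}\label{eq:two}
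 \max\{K_0^2,\ 81d,\ 9u\}\le648V<2 .
\end{equation}
In particular $q(F)=0$, by (F). If $\gamma\in\mathcal H$ restricts to zero
on $F$, then $Q_F(\gamma)=0$, so it restricts to zero on every smooth fibre.
Along each smooth fibre it is then the product of a one-form from the base
with a holomorphic one-form on the fibre, and so $\gamma=0$. Hence
$\alpha|_F$ and $\beta|_F$ are independent.

The rational three-form $a^3/s$ lies in $H^0(W,K_W+F+G)$. Let $\eta\ne0$ be
its residue along $F$.

\begin{lemma}\label{lem:residue}
The forms $\eta,\alpha|_F,\beta|_F$ are linearly independent.
\end{lemma}
\begin{proof}
A class of type $(0,2)$ on $W$ vanishes on a resolution of each component
of $G$, hence in $H^2(G,\CC)$ by (E), and hence in $H^2(G,\OO_G)$. So
$H^2(\OO_W(-G))\to H^2(\OO_W)$ is surjective. By Serre duality,
$H^1(K_W)\to H^1(K_W+G)$ is injective.

Suppose $\eta=\gamma|_F$ with $\gamma\in\mathcal H$. Let
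$\xi\in H^1(K_W)$ be the image of $\gamma|_F$ under the connecting map of
the residue sequence of $F$. Since $\eta$ lifts to $H^0(K_W+F+G)$, the class
$\xi$ dies in $H^1(K_W+G)$, and so $\xi=0$. But its Serre pairing with
$\bar\gamma$ is a nonzero multiple of $\int_F\gamma\wedge\bar\gamma>0$.
\end{proof}

On $Y^\circ$ write $a=f\nu^3$ and $s=s_0\nu^8$. Along $F$ we have
\[
 \eta=f^3\Res(\nu/s_0),\qquad
 \gamma|_F=(\partial_\gamma s_0)\Res(\nu/s_0).
\]
So, on the normalization of the image of $F$ in $Y$, the poles of the
functions $\gamma|_F/\eta$ are bounded by the $\QQ$-Cartier divisor
$3\dv_Y(a)$. Pull this inequality back to $F$. By Lemma~\ref{lem:residue}
we obtain a net on $F$ whose moving part $M$ satisfies
$9L\sim_\QQ M+(\text{effective})$.

If the net maps $F$ onto $\PP^2$, its degree is at least two, because $F$
is not rational. Then $2\le M^2\le81d$. Otherwise a general member of the
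net contains at least two curves of a covering family, and
$2\le M\cdot\mu^*K_0\le9L_0K_0\le9u$. Both contradict \eqref{eq:two}. This
completes the proof of Theorem~\ref{thm:forms}.\qed

\part{The hypersurface family}
\section{The canonical ring in Euler characteristic one}

\subsection{Two estimates for fibres}
Let $B\subset R$ be a finitely generated graded subring of dimension
$n+1$ that contains nonzero sections of coprime degrees. Define $e(B)$ by
$\dim B_m\sim e(B)m^n/n!$. For a hypersurface ring of degree $N$ with
weights $w_i$, we have $e(B)=N/\prod w_i$.

\begin{lemma}[Multiplicity]\label{lem:mult}
If $\Phi$ is a general fibre of $W\to\Proj B$, then
$V\ge e(B)\,K^{3-n}\Phi$.
\end{lemma}
\begin{proof}
For large divisible $m$, the space $B_m$ embeds $\Proj B$ with degree
$m^ne(B)$. The pullback $M$ of a hyperplane is nef, and $mK-M$ is
effective. Hence $m^nV\ge K^{3-n}M^n=m^ne(B)K^{3-n}\Phi$.
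\end{proof}

The next lemma rests on a principle familiar from foliation theory: an
exceptional divisor transverse to algebraic leaves has discrepancy at most
$-1$. We prove it directly.

\begin{lemma}[The degree of a fibre]\label{lem:leaf}
Let $\varphi,\psi\in\CC(Z)$ be algebraically independent. Suppose that
$0\ne h\in R_n$ vanishes on every component of $\dv_Z\varphi$ and of
$\dv_Z\psi$. Let $C$ be a component of a general fibre of
$(\varphi,\psi):W\to\PP^1\times\PP^1$. If $KC<1$, then
\[
 KC\ge\frac3{n+1}.
\]
\end{lemma}
\begin{proof}
Write the pullback of $K_Z+\dv_Z(h)$ as $K_W+\sum b_EE$. Then
\[
 (n+1)KC=2g(C)-2+\sum b_E\,EC .
\]
Here $g(C)\ge2$, only divisors dominating $\PP^1\times\PP^1$ meet $C$, and
$b_E\ge0$ if $E$ is not exceptional over $Z$. Since $0<KC<1$, some
exceptional divisor meets $C$. It is therefore enough to show that
$b_E\ge1$ for every exceptional $E$ dominating $\PP^1\times\PP^1$.

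This is a local question at the centre of $E$. Passing to the index-one
cover multiplies $1-b_E$ by a positive integer
\cite[proof of Proposition~5.20]{KM}. So we may assume that $Z$ is affine,
with ring $O$, and that $K_Z$ has a generator $\nu$. Write $h=h_0\nu^n$ and
define a derivation $\partial$ by
\[
 (\partial p)\,\nu
 =h_0\,\frac{d\varphi}{\varphi}\wedge\frac{d\psi}{\psi}\wedge dp .
\]
The logarithmic two-form has at most simple poles, which $h_0$ cancels.
By normality, $\partial O\subset O$.

Let $\tau$ be a uniformizer at $E$. The functions $\varphi,\psi$ restrict
to a transcendence basis of $k=\CC(E)$. So $d\varphi\wedge d\psi\wedge d\tau$
generates the canonical sheaf at the generic point of $E$, and
$\ord_E\partial\tau=b_E$. Write the completed field as $k((\tau))$, with
$k$ embedded as the algebraic closure of $\CC(\varphi,\psi)$ in it. Then
$\partial$ kills $k$, and $\partial=(\partial\tau)\,d/d\tau$.

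The centre of $E$ has dimension at most one, so its function field $k_0$
is a proper subfield of $k$. Choose $p,q\in O$ of the same order $m$ along
$E$ such that the residue of $p/q$ is not in $k_0$, with $m$ as small as
possible. Then $m>0$. The elements $\partial p,\partial q\in O$ have order
$m+b_E-1$, and their ratio has the same residue as $p/q$. Minimality gives
$b_E\ge1$.
\end{proof}

\subsection{The first sections}
Assume now that $V=1/420$ and $\chi\le1$. By (A) and (B), $P_2=3-3\chi$.
Corollary~\ref{cor:pencil} forbids $P_2\ge2$, so $\chi=1$ and $P_1=P_2=0$.
By (A) and (B) again, $R$ has the Hilbert series of a general $X_{46}$:
\begin{equation}\label{eq:hilbert}
 \sum P_ms^m=\frac{1+s^{23}}{(1-s^4)(1-s^5)(1-s^6)(1-s^7)} .
\end{equation}
In particular $P_4=P_5=P_6=P_7=1$ and $P_{10}=2$. Choose nonzero sections
$x,y,z,t$ of degrees $4,5,6,7$.

The local indices of $Y$ are at most seven and divide $420$. Writing
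$420K_Y$ as a difference of very ample divisors that avoid the singular
points, we see that $\deg D=420K^2D$ is an integer for every Weil divisor
$D$. By Corollary~\ref{cor:pencil},
\begin{equation}\label{eq:eight}
 \text{every moving component of a general member of a pencil has degree
 at least }8 .
\end{equation}

Put $\sigma=y/x$, a rational section of $K$, and $\varphi=x/\sigma^4$. The
function $\varphi$ is nonconstant, since otherwise $\sigma$ would lie in
$R_1=0$. Thus $x$ and $y$ are algebraically independent.

\begin{lemma}\label{lem:ten}
The sections $xz$ and $y^2$ are linearly independent.
\end{lemma}
\begin{proof}
Otherwise we may assume $z=x\sigma^2$. On $Z$ write $\dv\sigma=U-D$, with
$U,D$ effective and without common component. Then $D\ne0$ and
$\deg U=\deg D+1$. As $z$ is regular, there is an $E\ge0$ with
\[
 \dv x=2D+E,\qquad \dv y=D+U+E,\qquad \dv\varphi=6D+E-4U .
\]
So either $\deg D=2$ and $E=0$, or $\deg D=1$ and $\deg E=2$. In the second
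case $\deg4U=8$, and \eqref{eq:eight} shows that $E$ and $U$ have no common
component. In both cases the fibres $F_\lambda$ of $\varphi$ thus include
$F_0=6D+E$ and $F_\infty=4U$. Their degree $j$ is less than $16$. By
\eqref{eq:eight} the general fibre is irreducible, so $\CC(\varphi)$ is
algebraically closed in $\CC(Z)$. Choose $v\in R_k$ as follows.
\[
\begin{array}{c|c|c|l}
 \deg D&j&k&v\\\hline
 2&12&7&t\\
 1&8&10&\text{any element of }R_{10}\setminus\CC y^2
\end{array}
\]

We claim that $\psi=v/\sigma^k$ is not in $\CC(\varphi)$. If it were, then
\[
 0\le\dv v=k(U-D)+\sum n_\lambda F_\lambda,\qquad \sum n_\lambda=0 .
\]
Effectivity gives $n_\infty\ge-k/4$, and $n_\lambda\ge0$ for
$\lambda\ne0,\infty$. It also gives $n_0\ge2$: in the first row
$6n_0\ge7$, and in the second $D$ is a prime of multiplicity at most eight
in $F_0$. For $k=7$ the sum of the $n_\lambda$ is then positive. For $k=10$
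we must have $n_0=2$, $n_\infty=-2$ and no other terms, so $v$ is
proportional to $\sigma^{10}\varphi^2=y^2$. This proves the claim.

Hence $\varphi,\psi$ are algebraically independent. Let $F$ be a general
fibre of $\varphi$ on $W$, and $C$ a component of a general fibre of
$\psi|_F$. Let $\Theta$ be the pullback of $\dv_Z\sigma$ to $W$. Since
$\sigma^4=x/\varphi$, the $\QQ$-divisor $\Theta$ is effective near $F$. The
poles of $\psi|_F$ are bounded by $k\Theta|_F$, so $KC\le kK^2F=kj/420<1$.
Lemma~\ref{lem:leaf}, with $h=yv$, now gives
\[
 \frac3{k+6}\le KC\le\frac{kj}{420}.
\]
In the first row this reads $3/13\le1/5$, which is false. In the second it
gives $3/16\le KC\le4/21$, so $1/6<KC<1/5$. But $KC=\Theta C$ is a sum of
positive fractions whose denominators are local indices of $Y$, hence at
most seven. No such sum lies strictly between $1/6$ and $1/5$.
\end{proof}

\begin{proposition}\label{prop:indep}
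The sections $x,y,z,t$ are algebraically independent.
\end{proposition}
\begin{proof}
Suppose that $x,y,z$ satisfy an irreducible weighted homogeneous relation
of degree $N$. Lemma~\ref{lem:mult} and \eqref{eq:eight} give
$1\ge8N/120$, so $N\le15$. The only degrees up to $15$ with more than one
monomial in $x,y,z$ are $10,12,14,15$. The monomials are
\[
 \{xz,y^2\},\qquad\{x^3,z^2\},\qquad x\{xz,y^2\},\qquad y\{xz,y^2\}.
\]
Lemma~\ref{lem:ten} excludes degrees $10,14,15$. In degree $12$ we would
have $(z/x)^2\in\CC x$, so that $z/x\in R_2=0$. Thus $x,y,z$ are
independent.

Suppose next that $x,y,z,t$ satisfy an irreducible relation of degree $N$.
It involves $t$ and has at least two terms, so $N\ge11$. Let $C$ be a
component of a general fibre of $(\varphi,z/\sigma^6)$. It is also a
component of a general fibre over $\Proj\CC[x,y,z,t]$. By
Lemma~\ref{lem:mult}, $KC\le840V/N\le2/11$. By Lemma~\ref{lem:leaf} with
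$h=xyz$, we have $KC\ge3/16>2/11$, a contradiction.
\end{proof}

\subsection{Completion of Theorem~\ref{thm:models}}
\begin{proof}[Proof of Theorem~\ref{thm:models}]
Theorem~\ref{thm:forms} gives $h^{2,0}\le1$. Therefore
$\chi=1-q+h^{2,0}-p_g\le2$, and equality forces $p_g=q=0$ and $h^{2,0}=1$.

Suppose $\chi\le1$. By Proposition~\ref{prop:indep}, $A=\CC[x,y,z,t]$ is a
polynomial subring of $R$. The map $Z\dashrightarrow\Proj A$ has degree
$\delta\ge2$, since $Z$ is not rational. By \eqref{eq:hilbert} there is a
section $w\in R_{23}\setminus A_{23}$. Let its irreducible relation over $A$
have degree $k$ in $w$ and leading coefficient in $A_\ell$. The map to
$\Proj A[w]$ has degree $\delta/k$, so Lemma~\ref{lem:mult} gives
\[
 \frac1{420}\ge\frac{23k+\ell}{23\cdot840}\cdot\frac\delta k .
\]
Hence $\delta=2$ and $\ell=0$. The relation is monic, and $k=2$ because
$w\notin A$. Thus $A[w]$ has Hilbert series \eqref{eq:hilbert}, and
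$R=A[w]$. Completing the square gives (i). As $R$ is Cohen--Macaulay and
$R_1=0$, we also have $q=p_g=0$.

Conversely, let $X$ be a normal hypersurface of degree $46$ with canonical
singularities. The singular locus of $\PP(4,5,6,7,23)$ has dimension one,
so adjunction gives $K_X=\OO_X(1)$. Hence
$K_X^3=46/(4\cdot5\cdot6\cdot7\cdot23)=1/420$, and the coordinate ring of
$X$ is its canonical ring. If $w^2$ did not occur in the equation, $X$ would
be rational or ruled, whereas it is of general type. So $X$ is of type (i).
\end{proof}

\section{Deformations and the coarse moduli space}\label{sec:moduli}

\begin{proof}[Proof of Theorem~\ref{thm:moduli}]
The Euler characteristic is locally constant in flat families, which gives
the decomposition. For $f\in A_{46}$ put $X_f=(w^2=f)$. Counting monomials
according to the exponent of $t$ gives
\[
 \dim A_{46}=13+8+7+4+3+1+1=37 .
\]
The set $A_{46}^{\mathrm{can}}$ of those $f$ for which $X_f$ is normal and
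canonical is nonempty by (A) and open by (G).

\emph{Step 1: every deformation is a hypersurface.}
Let $f\in A_{46}^{\mathrm{can}}$, and let $U$ be the Gorenstein locus of
$X_f$. Its complement is finite, and both $R$ and the sheaves $\OO(mK)$ are
Cohen--Macaulay. Therefore, for every $m$,
\[
 H^0(U,mK)=R_m,\qquad H^1(U,mK)=H^1(X_f,mK)=0 .
\]
Let $\mathcal X$ be any flat deformation of $X_f$ over a local Artinian
$\CC$-algebra $\Lambda$, and $\mathcal U$ its restriction to $U$. The sheaf
$\omega_{\mathcal U/\Lambda}$ is invertible. By the vanishing above, each
module
\[
 \mathcal R_m=H^0(\mathcal U,\omega_{\mathcal U/\Lambda}^{\otimes m})
\]
is free over $\Lambda$, with reduction $R_m$. Lift the five generators. By
Nakayama's lemma, $\mathcal R=\bigoplus\mathcal R_m$ is free over
$\Lambda[x,y,z,t]$ on $1,w$. After completing the square, its only relation
is $w^2=f_\Lambda$, where $f_\Lambda$ lifts $f$.

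The flat deformations $\mathcal X$ and $\Proj\mathcal R$ agree over $U$.
Since $X_f$ has depth at least two at the remaining points, both structure
sheaves are direct images from $U$. Hence $\mathcal X\cong\Proj\mathcal R$.
Its reflexive canonical powers are the sheaves associated with the
modules $\mathcal R(m)$, so they are flat and commute with base change.

Conversely, every lift $f_\Lambda$ defines a deformation. Its ring
$\mathcal R$ is the given hypersurface ring, because $H^1(U,\OO_U)=0$ forces
$\omega_{\mathcal U/\Lambda}\cong\OO_{\mathcal U}(1)$.

\emph{Step 2: isomorphisms.}
An isomorphism of two such families comes from a graded isomorphism of
their rings, unique up to a weighted scalar. It rescales $x,y,z,t$, and
sends $w$ to $cw+g$ with $g\in\Lambda[x,y,z,t]$. Comparing the terms linear
in $w$ gives $g=0$. So the moduli stack of type (i) is
$[A_{46}^{\mathrm{can}}/\mathbb T]$, where
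$\mathbb T=\mathbb G_m^5/\mathbb G_m$ is a torus of dimension four.

The stabilizer of $f$ is $\Aut(X_f)$, which is finite because $X_f$ is of
general type. A slice transverse to the orbit of $f$ is therefore a smooth
miniversal base of dimension $37-4=33$. The coarse space is locally the
quotient of this base by $\Aut(X_f)$.

Finally, $\mathcal M_{46}$ is irreducible because $A_{46}^{\mathrm{can}}$
is. The torus acts diagonally on the $37$ coefficients. Its invariant field
is thus generated by a lattice of Laurent monomials of rank $33$, and so is
purely transcendental.
\end{proof}

\section*{AI disclosure}
This paper was written by an AI model and has not been refereed.

\end{document}
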